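\documentclass{llncs}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{The Complexity of Scheduling a Server on a Line\\
for Makespan and $k$-norms of Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider a server that moves along a line to serve $n$ requests. We show that
minimizing the makespan with release dates, and deciding whether given deadlines can be
met, are strongly NP-hard even if every service takes one time unit. We also show that
minimizing the total completion time with release dates is strongly NP-hard even if
service takes no time. These problems belong to Tsitsiklis's 1992 classification, and none
of them was known to be hard in the strong sense. Finally, for unit service times and each
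fixed rational $k\ge 1$, we determine the approximability of the $k$-norm of flow: the
ratio $O(n^{1/(k+1)})$ is achievable in polynomial time, and the ratio
$n^{1/(k+1)-\eps}$ is not, unless $P=NP$.
\end{abstract}

\section{Introduction}

Many servers have to travel to their work. A disk arm moves across tracks, a crane moves
along a quay, and a ship calls at ports along a coast. In the simplest model of such a
system the requests lie on a line, and the server divides its time between moving and
serving. When it passes a request that is not urgent, it can stop and thereby delay
everything else, or it can go on and pay for a return trip later.

Let $r_j$ and $C_j$ be the release date and the completion time of request $j$. The
operator of the server cares about the makespan $\max_j C_j$, which gives the
\emph{traveling salesman} problem on a line, also known as vehicle scheduling on a path.
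The clients care about their flow times $F_j=C_j-r_j$. Minimizing $\sum_j F_j$, or
equivalently $\sum_j C_j$, is the \emph{traveling repairman} problem on a line. The
$k$-norm of flow, $(\sum_j F_j^k)^{1/k}$, is the usual compromise between good average
service and fairness to the requests that wait longest.

\paragraph{Directly Related Previous Results:}
Tsitsiklis~\cite{Tsi92} classified these problems by the kind of time constraint and by
whether service takes time.
\begin{itemize}
\item With zero service times, the makespan can be minimized in polynomial time if there
are only release dates~\cite{PSMK90} or only deadlines~\cite{Tsi92}. With both,
feasibility is strongly NP-complete~\cite{Tsi92}.
\item With arbitrary service times and release dates, the makespan is NP-hard in the
ordinary sense~\cite{Tsi92}. It has a polynomial time approximation scheme
(PTAS)~\cite{KN04,AS04}.
\item With zero service times, the total completion time can be minimized in polynomial
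time~\cite{ACP86}. With release dates it is NP-hard in the ordinary sense~\cite{Sit04}, and
it has a PTAS~\cite{Sit14}.
\end{itemize}
These results leave open whether the two NP-hard problems with release dates have
pseudo-polynomial algorithms or fully polynomial approximation schemes (FPTAS). The 2025
overview in~\cite{GSF25} still records only ordinary NP-hardness for both. It records the
same for the makespan with deadlines and service times, and it lists the corresponding
feasibility question as open. We know of no earlier approximation bounds for norms of flow
on a line with unit service times.

\subsection{Our Results}

We prove that all of these unresolved problems are strongly NP-hard. Hence, unless $P=NP$,
they have no pseudo-polynomial algorithm, and the known approximation schemes cannot be
made fully polynomial. For the makespan and for feasibility, unit service times suffice.
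The same reduction gives a polynomial lower bound on approximating the $k$-norm of flow,
and we give an algorithm whose ratio has the same exponent. Table~\ref{tab} lists the
results.

\begin{table}
\caption{A summary of results}
\label{tab}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Problem & Previously & Here\\ \hline\hline
Feasibility, deadlines, service times & listed as open & strongly NP-complete (unit service)\\ \hline
Makespan, release dates, service times & NP-hard, PTAS & strongly NP-hard (unit service)\\ \hline
$\sum C_j$, release dates, zero service & NP-hard, PTAS & strongly NP-hard\\ \hline
$k$-norm of flow, unit service & no bounds known & $O(n^{1/(k+1)})$, not $n^{1/(k+1)-\eps}$\\ \hline
\end{tabular}
\end{center}
\end{table}

Our reductions grow out of the proof by Moseley, Pruhs and Stein~\cite{MPS13} that
$k$-norms of flow are hard on a stationary machine, which in turn builds on~\cite{LLLR84}.
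There, streams of small jobs close off intervals of time, and the volume that is unfinished
at each closed interval is bounded from two sides. Capacity bounds it from below. The cost
bounds it from above, provided that the weight of a job grows in proportion to its size.
Their problem has no weights, so they create them by giving each job an initial age that
depends linearly on its size. The two bounds then meet and yield a 3-partition.

We use the same two bounds, with two changes. First, the makespan ignores ages, so we
create the weights from distances. Postponing a cluster of requests will force a detour
proportional to its size times the number of checkpoints for which it is postponed. Second,
a server that goes out to a far cluster passes all nearer ones. Postponements on one side
of the origin are therefore nested, and items cannot be retrieved in an arbitrary order. We
overcome this by handing the items back and forth between the two sides, and exchanging two
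neighbors in each round. Ages do serve as weights in our lower bound for $k$-norms.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main} proves the results for
deadlines and makespan. Section~\ref{sec:summary} outlines the other proofs, which are given
in full in Appendix~\ref{app:lower} (the lower bound for $k$-norms),
Appendix~\ref{app:upper} (the algorithm) and Appendix~\ref{app:zero} (zero service times).

\subsection{Other Related Results}

Bock~\cite{Boc15} proved strong NP-hardness of the total completion time on a line with
arbitrary service times and deadlines. Norms of completion times in routing are studied
in~\cite{FTT21}. For non-preemptive total flow time on a stationary machine with arbitrary
job sizes, Kellerer, Tautenhahn and Woeginger~\cite{KTW99} gave an
$O(\sqrt n)$-approximation and an $n^{1/2-\eps}$ lower bound. Amplifying a gap by a long
final stream is their idea. On a stationary machine, however, unit jobs are trivial. Two
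further devices below have precedents. Garg and Tamassia~\cite{GT01} let flows of different
values cross at a vertex, and exact loads on a path underlie the strong NP-hardness of
unsplittable flow~\cite{BSW14}.

\section{Preliminaries}
\label{sec:prelim}

Write $[n]=\{1,\dots,n\}$. The server starts at the origin at time $0$ and moves at speed at
most $1$. Request $j\in[n]$ has an integer position $x_j$, and it may have an integer
release date $r_j\ge0$ or an integer deadline $d_j$. To serve it, the server must stand at
$x_j$ for the service time, not before $r_j$, and serve nothing else meanwhile. A deadline
is met if $C_j\le d_j$. All service times will be $1$, except in Appendix~\ref{app:zero},
where they are $0$. Several requests may have the same position.

Given the order of service, it is best to move directly from each request to the next and
to serve it as early as possible. All completion times are then integers, so the makespan
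and feasibility problems are in NP. The \emph{age} of a request is the time since its
release.

In 3-Partition we are given positive integers $b_1,\dots,b_{3m}$ with sum $mB$, and we ask
whether they can be split into $m$ triples of sum $B$. This is strongly NP-complete even if
the $b_a$ are pairwise distinct~\cite{HWW08}. We assume that they are distinct and that $B$
is polynomial in $m$. After adding the same large number to all $b_a$, and three times that
number to $B$, every subset of sum $B$ is a triple.

\section{NP-hardness for Deadlines and Makespan}
\label{sec:main}

We first restate 3-Partition as a question about two nested families of arcs. We then
realize the two families on the two sides of the origin.

\paragraph{The Arcs:}
A \emph{wire} is a pair $(a,h)\in[3m]\times[m]$, and its size is $b_a$. It stands for putting
$b_a$ into the $h$th triple. Let $\pi_1$ list the wires by $a$, with ties broken by $h$. Let
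$\pi_R$ list them by $h$, with ties broken by $a$. Bubble sort gives lists
$\pi_1,\dots,\pi_R$, with $R\le 9m^4$, each obtained from the previous one by exchanging two
adjacent wires. Wires with the same $a$ are in the same order in $\pi_1$ and $\pi_R$, so
they are never exchanged. Thus \emph{exchanged wires have different sizes}.

We form rows $0,\dots,R$ of \emph{points}. Each wire has one point in each row, and each
point has a \emph{supply}.
\begin{itemize}
\item In row $0$, the wires with the same $a$ share a point of supply $b_a$.
\item In row $t\in[R-1]$, the two wires exchanged between $\pi_t$ and $\pi_{t+1}$ share a
point, and every other wire has its own. All supplies are $0$.
\item In row $R$, the wires with the same $h$ share a point of supply $-B$.
\end{itemize}
The points of row $t$ inherit an order from $\pi_t$ and from $\pi_{t+1}$, and these orders
agree when both lists exist. Concatenate the rows, reversing the odd ones, and number the
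points $1,\dots,N$. Let $D_i$ be the total supply of the points $1,\dots,i$. Then
$D_i\ge0$ and $D_N=0$.

For each wire and each $t\in[R]$ there is an \emph{arc} $v$ in \emph{layer} $t$. It goes
from the wire's point $e_v$ in row $t-1$ to its point $l_v$ in row $t$. It has the size
$b_v$ of the wire, and the \emph{side} $\sigma_v=(-1)^t$. For a set $Y$ of arcs let
\[
\vol_i(Y)=\sum_{v\in Y:\ e_v\le i<l_v} b_v .
\]
We call $Y$ \emph{exact} if $\vol_i(Y)=D_i$ for all $i\in[N]$.

\begin{lemma}\label{lem:arcs}
An exact set exists if and only if the 3-Partition instance has a solution.
\end{lemma}
\begin{proof}
Take differences of consecutive equations. A set $Y$ is exact if and only if, at every
point, the size of the arcs of $Y$ that start there, minus the size of those that end there,
equals the supply. At a point of a single wire, this says that $Y$ contains both or neither
of its two arcs. At a point shared by exchanged wires of sizes $b\ne b'$, it says the same
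for each of the two wires, because $0,b,b',b+b'$ are distinct. So the conditions in rows
$1,\dots,R-1$ say that $Y$ consists of whole wires. Row $0$ says that $Y$ contains one wire
$(a,h)$ for each $a$. Row $R$ says that for each $h$ the chosen wires have total size $B$.
\qed
\end{proof}

Exactly one of the rows $t-1$ and $t$ is reversed, so the arcs of layer $t$ are nested. Give
them distinct \emph{heights} $\delta_v\in[3m^2]$ such that $\delta_w<\delta_v$ implies
$e_v\le e_w<l_w\le l_v$. Each arc has two \emph{events}, an opening at $e_v$ and a closing
at $l_v$. Order all events by their points. At one point, put the closings first, by
increasing height, and then the openings, by decreasing height. Different layers on the same
side use disjoint rows. Therefore:
\begin{quote}
$(*)$ Every event on side $\sigma_v$ that lies strictly between the opening and the closing
of $v$ belongs to an arc of smaller height.
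\end{quote}

\paragraph{The Reduction:}
The instance depends on an integer $g\ge1$, which is the amount of error it will tolerate.
This section needs only $g=1$, while Appendix~\ref{app:lower} needs a large $g$. Put
$c_v=b_v(l_v-e_v)$ and
\[
K=\sum_i D_i,\quad L=4g(K+1),\quad S=L\sum_v b_v+4gK,\quad X=S+2g+2g\sum_v c_v .
\]
All requests have unit service time and release date $0$. There are \emph{blocks}
$0,\dots,M$, where $M$ is twice the number of events. Block $j$ consists of $W$ requests at
position $z_j$ with deadline $d_j$.
\begin{itemize}
\item \textbf{Type 1 requests:} For each arc $v$ there is a \emph{cluster} of $Lb_v$
requests at $x_v=\sigma_v\delta_vX$. Their deadline is that of the closing block of $v$,
defined next.
\item \textbf{Type 2 requests:} The odd blocks correspond to the events, in order. The
\emph{opening block} of $v$ has index $o_v$ and lies at $x_v$. The \emph{closing block} of
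$v$ has index $o'_v$ and lies at $x_v-2gc_v\sigma_v$, slightly closer to the origin.
\item \textbf{Type 3 requests:} The even blocks lie at the origin. The one that follows the
last event of point $i$ is \emph{checkpoint} $i$. Checkpoint $N$ is block $M$.
\end{itemize}
Let $\ell_j=\sum_{i=1}^{j}|z_i-z_{i-1}|$ and $W=\ell_M+S+2g+1$. The deadlines are
\[
d_j=(j+1)W+\ell_j+s_j,\qquad
s_j=\begin{cases}
L\bigl(\sum_{v:\,e_v\le i}b_v-D_i\bigr)+4gK&\text{if block $j$ is checkpoint $i$,}\\
S&\text{otherwise.}
\end{cases}
\]
Since $0\le D_i\le\sum_{v:\,e_v\le i}b_v$, we have $0\le s_j\le S$. Hence the $d_j$ are
increasing. Also $s_M=S$. Put $T=d_M$. Then $T\le gP$, where $P$ is a polynomial in $m$ that
does not depend on $g$. The number of requests and all absolute values of positions are at
most $T$.

The blocks take up almost all of the time and dictate the route. A cluster can be served
without extra travel at its opening block, or with a detour of length $4gc_v$ at its closing
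block.

\begin{lemma}\label{lem:yes}
If there is an exact set, then some schedule meets all deadlines and is back at the origin
at time $T$.
\end{lemma}
\begin{proof}
Let $Y$ be exact, and serve the blocks in order. Serve a cluster $v\notin Y$ just after its
opening block. Serve a cluster $v\in Y$ just before its closing block, by going out to $x_v$
and coming back to that block. The detours have total length
$4g\sum_{v\in Y}c_v=4g\sum_i\vol_i(Y)=4gK$.

Block $j$ ends at time $(j+1)W+\ell_j$ plus the time spent so far on clusters and detours.
That time never exceeds $S$. At checkpoint $i$, the time spent on clusters is
$L(\sum_{v:\,e_v\le i}b_v-\vol_i(Y))$, and $\vol_i(Y)=D_i$. So every block meets its
deadline. Every cluster is served before its closing block, and block $M$ is at the origin.
\qed
\end{proof}

Call a schedule \emph{nearly feasible} if all but at most $g$ requests are completed no
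later than $g$ time units after their deadlines. Such a schedule may start at any position
and may preempt service. Fix one for the rest of the argument, and call the requests that it
completes within this tolerance \emph{counted}. Every block and every cluster has more than
$g$ requests, so each contains a counted request. We say that a block or cluster is
\emph{finished} when its last counted request is completed. Let $\tau_j$ be the time at which
block $j$ is finished. We find an exact set in four steps.
\begin{itemize}
\item Lemma~\ref{lem:order} shows that the blocks are finished in order.
\item Lemma~\ref{lem:two} shows that each cluster is finished either early or next to its
closing block. The clusters of the second kind form a set $Y$.
\item Lemma~\ref{lem:atleast} uses capacity to show that $\vol_i(Y)\ge D_i$.
\item Lemma~\ref{lem:atmost} uses the detours to show that $\vol_i(Y)\le D_i$.
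\end{itemize}

\begin{lemma}\label{lem:order}
For $j\in[M]$, $\tau_{j-1}\le d_{j-1}+g<\tau_j$.
\end{lemma}
\begin{proof}
The first inequality holds by definition. If the second fails, then all counted requests of
the blocks $0,\dots,j$ are complete at time $d_{j-1}+g$. This gives
$(j+1)W-g\le d_{j-1}+g\le jW+\ell_M+S+g$, contrary to the choice of $W$.
\qed
\end{proof}

For $j\in[M]$, \emph{leg} $j$ is the time interval $(\tau_{j-1},\tau_j]$. In it the server
goes from $z_{j-1}$ to $z_j$. Let $\xi_j\ge0$ be the distance that it travels in leg $j$,
minus $|z_j-z_{j-1}|$. By time $\tau_j\le d_j+g$ it has traveled at least
$\ell_j+\sum_{i\le j}\xi_i$. It has also served the blocks $0,\dots,j$ and all clusters
finished by then, apart from at most $g$ requests in total. Hence
\begin{equation}\label{eq:time}
\sum_{i=1}^{j}\xi_i\;+\;L\sum_{v\text{ finished by }\tau_j}b_v\;\le\; s_j+2g .
\end{equation}

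\begin{lemma}\label{lem:two}
Each cluster $v$ is finished either by time $\tau_{o_v+1}$, or in leg $o'_v$ or $o'_v+1$. In
the second case $\xi_{o'_v}+\xi_{o'_v+1}\ge 4gc_v$.
\end{lemma}
\begin{proof}
The cluster is finished by time $d_{o'_v}+g$, which is less than $\tau_{o'_v+1}$ by
Lemma~\ref{lem:order}. Suppose that it is finished in a leg $j$ with
$o_v+2\le j\le o'_v-1$. The blocks $j-1$ and $j$ both lie strictly between $o_v$ and $o'_v$.
By $(*)$, their positions $z$ satisfy $\sigma_vz\le(\delta_v-1)X$. Visiting $x_v$ in leg $j$
then forces $\xi_j\ge2X>S+2g$, which contradicts~\eqref{eq:time}.

Finally, the legs $o'_v$ and $o'_v+1$ each connect the origin with the closing block of $v$.
The point $x_v$ lies at distance $2gc_v$ beyond that block.
\qed
\end{proof}

Let $Y$ be the set of arcs for which the second case holds.

\begin{lemma}\label{lem:atleast}
For $i\in[N]$, $\vol_i(Y)\ge D_i$.
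\end{lemma}
\begin{proof}
Let block $j$ be checkpoint $i$. By Lemma~\ref{lem:two}, every cluster $v$ with $e_v\le i$
is finished by $\tau_j$, unless $v\in Y$ and $l_v>i$. So~\eqref{eq:time} gives
\[
L\Bigl(\sum_{v:\,e_v\le i}b_v-\vol_i(Y)\Bigr)\le L\Bigl(\sum_{v:\,e_v\le i}b_v-D_i\Bigr)+4gK+2g .
\]
Thus $L(D_i-\vol_i(Y))\le4gK+2g<L$, and the claim follows by integrality.
\qed
\end{proof}

\begin{lemma}\label{lem:atmost}
For $i\in[N]$, $\vol_i(Y)\le D_i$.
\end{lemma}
\begin{proof}
All clusters are finished by $\tau_M$, so~\eqref{eq:time} gives $\sum_j\xi_j\le4gK+2g$. The
pairs of legs $\{o'_v,o'_v+1\}$ are disjoint. By Lemma~\ref{lem:two} and integrality,
$\sum_{v\in Y}c_v\le K$. In other words, $\sum_i\vol_i(Y)\le\sum_iD_i$. Together with
Lemma~\ref{lem:atleast}, this forces equality for every $i$.
\qed
\end{proof}

By Lemma~\ref{lem:arcs} we have proved the following.

\begin{corollary}\label{cor:no}
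If there is a nearly feasible schedule, then the 3-Partition instance has a solution.
\end{corollary}

\begin{theorem}\label{thm:main}
On a line with unit service times, deciding whether given deadlines can be met is strongly
NP-complete, and minimizing the makespan with release dates is strongly NP-hard. Both
statements hold whether or not the server must return to the origin.
\end{theorem}
\begin{proof}
Take $g=1$. The statement for deadlines follows from Lemmas~\ref{lem:arcs}
and~\ref{lem:yes} and Corollary~\ref{cor:no}.

For the makespan, define the \emph{reversed instance} by replacing each deadline $d$ with
the release date $T-d\ge0$. The schedule of Lemma~\ref{lem:yes}, run backward from time $T$,
respects these release dates. It starts at the origin and ends there at time $T$.
Conversely, any schedule of makespan at most $T$, run backward from time $T$, meets all the
original deadlines, and so is nearly feasible.
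\qed
\end{proof}

\section{Summary of the Other Proofs}
\label{sec:summary}

\subsection{Hardness of Approximating the $k$-norm of Flow}

\begin{theorem}\label{thm:lower}
Fix a rational $k\ge1$ and $\eps>0$. Unless $P=NP$, no polynomial time algorithm
approximates the $k$-norm of flow on a line with unit service times within
$n^{1/(k+1)-\eps}$. This holds even if all numbers are polynomially bounded in $n$.
\end{theorem}

We take the reversed instance with a large $g$, and close the time after $T$ with a stream
of about $T^{k+1}$ requests at the origin. If 3-Partition has no solution, then more than
$g$ requests are waiting throughout the stream. At least half of them are old, and their
ages act as weights.

\subsection{A Matching Algorithm}

\begin{theorem}\label{thm:upper}
For each fixed rational $k\ge1$, there is a polynomial time $60\,n^{1/(k+1)}$-approximation
algorithm for the $k$-norm of flow on a line with unit service times.
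\end{theorem}

At this ratio only two time scales matter. Almost all requests must be served within a short
time $\Delta$, and the few others within a time comparable to the optimal value. A dynamic
program chooses the interval of the line that the server covers in each period of length
$\Delta$.

\subsection{Hardness for Zero Service Times}

\begin{theorem}\label{thm:zero}
For each fixed integer $k\ge1$, minimizing the $k$-norm of flow on a line with zero service
times is strongly NP-hard. In particular, the traveling repairman problem on a line with
release dates is strongly NP-hard.
\end{theorem}

Requests now have no volume, so we reduce from vertex cover instead. Streams close all time
except for one short open interval per vertex, in which the server can go left or right. The
edges again form two nested families, one on each side.

\section{Conclusion}

On a line, release dates make the makespan strongly NP-hard as soon as service takes time,
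and they make the total completion time strongly NP-hard even when it does not. With unit
service times, the exponent in the best approximation ratio for the $k$-norm of flow is
exactly $1/(k+1)$, unless $P=NP$.

We have not determined how well flow time can be approximated with zero service times. The
gap in Theorem~\ref{thm:lower} comes from a backlog of service, which does not exist in that
case. Whether a PTAS exists there seems to be the most natural next question.

\appendix

\section{Hardness Proof for Approximating the $k$-norm of Flow}
\label{app:lower}

Fix an even integer $g>(8P)^{1/\eps}$ that is polynomial in $m$, and an integer $H$ with
$T^{k+1}\le H\le2T^{k+1}$.

\paragraph{The Reduction:}
\begin{itemize}
\item \textbf{Requests of types 1, 2 and 3:} These form the reversed instance from the proof
of Theorem~\ref{thm:main}, built with this $g$. There are at most $T$ of them. All are
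released by time $T-d_0\le T-W<T-g$.
\item \textbf{Type 4 requests:} One request is released at the origin at each of the times
$T,T+1,\dots,T+H-1$.
\end{itemize}

\begin{lemma}\label{lem:gapyes}
If the 3-Partition instance has a solution, then some schedule has $\sum_jF_j^k\le2H$.
\end{lemma}
\begin{proof}
Run the schedule of Lemma~\ref{lem:yes} backward. Then stay at the origin and serve the
type 4 requests on arrival. The cost is at most $T\cdot T^k+H\le2H$.
\qed
\end{proof}

\begin{lemma}\label{lem:backlog}
Suppose that the 3-Partition instance has no solution, and let $h\in[H]$. In every schedule,
more than $g$ requests released before time $T+h$ are incomplete at time $T+h$.
\end{lemma}
\begin{proof}
Suppose not, and run the schedule backward from time $T+h$. All service of type 4 requests
now lies in $[0,h]$, and it amounts to at least $h-g$. Of the other requests, all but at
most $g$ are fully served. Such a request, with original deadline $d$, is served within
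$[0,h+d]$.

Cut out the time spent serving type 4 requests. The server stands still during that time, so
what remains is a schedule for the instance of Section~\ref{sec:main}. In it, the request
just considered is complete by time $(h+d)-(h-g)=d+g$. So this schedule is nearly feasible,
contrary to Corollary~\ref{cor:no}.
\qed
\end{proof}

\begin{lemma}\label{lem:gapno}
If the 3-Partition instance has no solution, then every schedule has
$\sum_jF_j^k\ge H(g/2)^k$.
\end{lemma}
\begin{proof}
Write $F_j^k=\int_{r_j}^{C_j}k(t-r_j)^{k-1}dt$, and fix $h\in[H]$. By
Lemma~\ref{lem:backlog}, more than $g$ requests are waiting throughout $[T+h-1,T+h]$. At the
start of this interval, only type 4 requests can have age less than $g/2$, and at most $g/2$
of them do. So at least $g/2$ waiting requests have age at least $g/2$. They contribute at
least $(g/2)(g/2)^{k-1}$ to the integrals over this interval. Now sum over $h$.
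\qed
\end{proof}

The optimal $k$-norms in the two cases therefore differ by a factor of at least $g/4$. The
number of requests satisfies $g\le n\le T+H\le3(gP)^{k+1}$, which is polynomial in $m$. Since
\[
n^{1/(k+1)-\eps}\le 2gP/g^{\eps}<g/4,
\]
an algorithm with this ratio would decide 3-Partition. This proves
Theorem~\ref{thm:lower}.

\section{The Approximation Algorithm for the $k$-norm of Flow}
\label{app:upper}

Let $\OPT\ge n^{1/k}$ be the optimal $k$-norm, and put $q=n^{1/(k+1)}$. Let
$\Lambda\ge n^{1/k}$ be a power of two, which serves as a guess for $\OPT$. Let $\Delta$ be
the smallest power of two with $\Delta\ge\Lambda q^{-1/k}$. Since $n^{1/k}=q^{1+1/k}$, we
have $q\le\Delta\le\Lambda\le n\Delta$.

An \emph{epoch} is an interval $[e\Lambda,(e+1)\Lambda)$ with $e\ge0$ an integer. It is
\emph{active} if a request is released in it or in the previous epoch. Cut each active epoch
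into \emph{short periods} of length $\Delta$. Make each maximal run of inactive epochs before
the last active epoch a single \emph{long period}. This gives consecutive periods
$I_1,\dots,I_Q$, with $Q=O(n^2)$. Let $\rho_j$ be the index of the period in which request
$j$ is released. The periods $\rho_j$ and $\rho_j+1$ are short.

Put $\eta=\Delta/n$, and let $\hat x$ denote $x$ rounded down to a multiple of $\eta$. Let
$G$ consist of $0$ and all multiples of $\eta$ within distance $2\Lambda+\eta$ of some
request. Then $|G|=O(n^3)$.

A \emph{plan} gives, for each period $i$, a point $y_i\in G$ and an interval $J_i$ with
endpoints in $G$ that contains $y_{i-1}$ and $y_i$. Here $y_0=0$. Let $w_i$ be the length of
a shortest walk from $y_{i-1}$ to $y_i$ that covers $J_i$. Request $j$ is \emph{assigned} to
the first period $i\ge\rho_j$ with $\hat x_j\in J_i$, if there is one. It is \emph{prompt}
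if $i\le\rho_j+1$. Let $n_i$ be the number of prompt requests assigned to period $i$. The
plan is \emph{good} if:
\begin{enumerate}
\item[(G1)] every request is assigned to a period in the epoch of its release or in the next
epoch;
\item[(G2)] at most $q$ requests are not prompt; and
\item[(G3)] $\sum_{t=i}^{i'}(w_t+n_t-|I_t|)\le4\Delta$ for all $i\le i'$.
\end{enumerate}

\begin{lemma}\label{lem:exists}
If $\Lambda\ge\OPT$, then there is a good plan.
\end{lemma}
\begin{proof}
Take an optimal schedule that moves directly from each request to the next, and that stands
still after the last one. Its position $\gamma(t)$ has at most $n$ monotone pieces. Every
flow time is at most $\Lambda$. Call a request \emph{slow} if its flow time exceeds
$\Delta$. At most $(\Lambda/\Delta)^k\le q$ requests are slow.

Let $y_i$ be the value of $\hat\gamma$ at the end of $I_i$. For a short period, let $J_i$ be
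the smallest interval that contains all values of $\hat\gamma$ on the closure of $I_i$. For
a long period, let $J_i$ be the interval between $y_{i-1}$ and $y_i$. Every time in the
closure of an active epoch is within $2\Lambda$ of a time at which some request is served.
So all of these points and endpoints are in $G$.

The server is at $x_j$ at some time in $[r_j,r_j+\Lambda]$, which gives (G1). If $j$ is not
slow, then this happens in $[r_j,r_j+\Delta]$, so $j$ is prompt. This gives (G2).

For (G3), let $I=I_i\cup\dots\cup I_{i'}$. Rounding adds at most $\eta$ to the variation of
each monotone piece. So $\sum_tw_t$ is at most $n\eta=\Delta$ plus the distance traveled
during $I$. A request counted in $\sum_tn_t$ is released in $I$ or at most $\Delta$ before
it. Unless it is slow, it is served in $I$ or within $\Delta$ of $I$. So $\sum_tn_t$ is at
most $q+2\Delta$ plus the time spent serving during $I$. Travel and service during $I$ add up
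to at most $|I|$, and $q\le\Delta$.
\qed
\end{proof}

\begin{lemma}\label{lem:execute}
A good plan yields a schedule whose $k$-norm of flow is at most $30q\Lambda$.
\end{lemma}
\begin{proof}
Perform the walks of the periods in order. Start walk $i$ when walk $i-1$ has ended, but not
before time $\inf I_i+\Delta$. By then all requests assigned to period $i$ have been
released. When the walk first reaches $\hat x_j$ for such a request $j$, step to $x_j$, serve
$j$, and step back.

Over the whole schedule, these steps take at most $2n\eta=2\Delta$ time, and the requests
that are not prompt need at most $q\le\Delta$ service. Hence walk $i'$ ends by time
\[
\max_{i\le i'}\Bigl(\inf I_i+\Delta+\sum_{t=i}^{i'}(w_t+n_t)\Bigr)+3\Delta\;\le\;\sup I_{i'}+8\Delta ,
\]
where we used (G3). So a prompt request has flow time at most $10\Delta$. By (G1), any other
request has flow time at most $2\Lambda+8\Delta\le10\Lambda$. By (G2), the $k$-norm is at
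most $10(n^{1/k}\Delta+q^{1/k}\Lambda)\le10(2q\Lambda+q\Lambda)$.
\qed
\end{proof}

\begin{lemma}\label{lem:dp}
In polynomial time one can find a good plan or decide that there is none.
\end{lemma}
\begin{proof}
Put $\beta_0=0$ and $\beta_i=\max\{0,\beta_{i-1}+w_i+n_i-|I_i|\}$. Then (G3) says that
$\beta_i\le4\Delta$ for all $i$. We build the plan period by period. A request is
\emph{pending} after period $i$ if it has been released but not assigned by then. Pending
requests have rounded positions outside $J_i$. The \emph{state} after period $i$ consists of:
\begin{itemize}
\item $J_i$ and $y_i$;
\item the number of requests with $\rho_j<i$ that are not prompt; and
\item separately for the requests released in the current epoch and in the previous one, the
leftmost pending rounded position to the left of $J_i$ and the rightmost one to the right of
$J_i$, each possibly absent.
\end{itemize}
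There are polynomially many states.

The state and the choice of $J_{i+1}$ and $y_{i+1}$ determine $w_{i+1}$ and $n_{i+1}$. They
also determine the new count, because a request with $\rho_j=i$ is prompt exactly if
$\hat x_j\in J_i\cup J_{i+1}$. To update the extreme positions, note that $J_{i+1}$ contains
$y_i\in J_i$. If the rightmost pending position lies in $J_{i+1}$, then all requests of that
epoch that were pending on the right become assigned. Otherwise it remains the rightmost
one. The left side is symmetric. We then take into account the requests released in period
$i+1$ that lie outside $J_{i+1}$.

Condition (G1) says that at the end of each epoch nothing is pending from the previous epoch.
Condition (G2) bounds the count. Since $\beta_{i+1}$ is nondecreasing in $\beta_i$, it
suffices to keep, for each state, a valid partial plan with the smallest $\beta_i$.
\qed
\end{proof}

The algorithm tries the powers of two $\Lambda\ge n^{1/k}$ in increasing order, and uses the
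first good plan that it finds. By Lemma~\ref{lem:exists} it stops with $\Lambda<2\,\OPT$,
after polynomially many trials. Lemmas~\ref{lem:execute} and~\ref{lem:dp} now give
Theorem~\ref{thm:upper}.

\section{Hardness Proof for Zero Service Times}
\label{app:zero}

Consider a graph with vertices $1,\dots,N$ in which each edge $e=(i,i')$, $i<i'$, has a side
$\sigma_e\in\{-1,+1\}$. Call it \emph{two-sided} if no two edges $(i,i')$ and $(j,j')$ on the
same side have $i<j<i'<j'$.

\begin{lemma}\label{lem:vc}
Vertex cover is NP-hard on two-sided graphs.
\end{lemma}
\begin{proof}
Vertex cover is NP-hard on planar graphs~\cite{GJS76}. Given a planar graph, one can in
polynomial time subdivide each edge at most once, and choose an order and sides that make the
result two-sided~\cite{KW02}. Replace each subdivision vertex by two consecutive vertices
joined by an edge. Attach one of its two old edges to each of them, in such a way that these
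edges do not cross each other. The graph remains two-sided. Each original edge is now
subdivided twice or not at all, and subdividing an edge twice raises the size of a minimum
vertex cover by exactly one.
\qed
\end{proof}

Fix a two-sided graph with edge set $E$ and a bound $\kappa\le N$ on the size of a cover.
Rank the edges $1,\dots,|E|$ by increasing right endpoint, breaking ties by decreasing left
endpoint. Let $D=2|E|+1$ and $x_e=\sigma_e(D+2\,\rk(e))$. Let $\rho_i^{+}$ and $\rho_i^{-}$
be the largest rank of an edge at vertex $i$ on side $+1$ and on side $-1$ respectively, or
$0$ if there is no such edge.

\paragraph{The Reduction:}
Time is divided into \emph{slots} $1,\dots,Q$, where slot $a$ starts at time $aT$. The length
$T\ge5D$ is chosen below. For $i=1,\dots,N$ in turn, there is a \emph{choice slot} for $i$,
then a \emph{short sweep}, and then one \emph{edge sweep} for each edge with right endpoint
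$i$, in order of rank.

We prescribe a walk on $[0,(Q+1)T]$. The choice slot of $i$ has the \emph{home}
$\rho_i^+-\rho_i^-$, and all sweeps have home $0$. The walk is at the home of each slot when
that slot starts.
\begin{itemize}
\item In a short sweep it goes to $D$, then to $-D$, and back home.
\item In the edge sweep of $e$ it goes to $x_e$ and back home.
\item In the choice slot of $i$ it is left unspecified for an \emph{open interval} of length
$2(D+\rho_i^++\rho_i^-)$, at the end of which it is at home again.
\end{itemize}
Each of these parts takes at most $4D$ time. Afterward, and also before slot $1$, the walk
moves to the next home, if any, and waits there. All times outside the open intervals are
\emph{closed}.

In the open interval of $i$, the server can go right as far as $D+2\rho_i^+$, or left as far
as $-D-2\rho_i^-$. The interval is shorter than $4D$, so the server cannot reach both $D$ and
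$-D$. The requests are as follows, with integers $\mu_i$ and $W$ chosen below.
\begin{itemize}
\item \textbf{Type 1 requests:} For each edge $e=(i,i')$, one request at $x_e$ is released at
the start of the choice slot of $i$.
\item \textbf{Type 2 requests:} At the start of the choice slot of $i$, $|\mu_i|$ requests
are released. They lie at $-D$ if $\mu_i>0$, and at $D$ otherwise.
\item \textbf{Type 3 requests:} At each closed integer time, $W$ requests are released at the
position of the prescribed walk.
\end{itemize}

For $u\in\{0,1\}^N$, the \emph{$u$-walk} completes the prescribed walk by going as far right
as possible in the open interval of $i$ if $u_i=1$, and as far left as possible if $u_i=0$.
The \emph{delay} of a request of type 1 or 2 is the number of slots from the slot of its
release to the first slot, from then on, in which the $u$-walk visits it. Let $\Phi(u)$ be
the sum of the $k$th powers of the delays.

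\begin{lemma}\label{lem:phi}
One can compute polynomially bounded integers $\mu_i$, $\Phi_0$ and $J_e\ge1$, not depending
on $T$, such that
\[
\Phi(u)=\Phi_0+\sum_iu_i+\sum_{e=(i,i')}J_e(1-u_i)(1-u_{i'}).
\]
Consequently, $\min_u\Phi(u)-\Phi_0$ is the size of a minimum vertex cover.
\end{lemma}
\begin{proof}
Consider an edge $e=(i,i')$, and the slots from the choice slot of $i$ to the edge sweep of
$e$. Short sweeps do not reach $x_e$, and the earlier edge sweeps belong to edges of smaller
rank. If $i<j<i'$, then every edge at $j$ on side $\sigma_e$ lies within $[i,i']$ and so has
smaller rank than $e$. Hence the choice slot of $j$ does not reach $x_e$ either. The choice
slots of $i$ and $i'$ reach $x_e$ exactly when they go to side $\sigma_e$.

Let $a<a'$ be the numbers of slots from the choice slot of $i$ to the choice slot of $i'$ and
to the edge sweep of $e$. Put $J_e=(a')^k-a^k\ge1$. The request of $e$ contributes
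\[
a^k(1-u_i)+J_e(1-u_i)(1-u_{i'})\ \text{ if }\sigma_e=+1,\qquad
a^ku_i+J_eu_iu_{i'}\ \text{ if }\sigma_e=-1 .
\]
In both cases this is $J_e(1-u_i)(1-u_{i'})$ plus an affine function of $u$ with integer
coefficients. Let $\lambda_i$ be the coefficient of $u_i$ in the sum of these affine
functions, and put $\mu_i=1-\lambda_i$.

A type 2 request of vertex $i$ has delay $u_i$ if it lies at $-D$, and delay $1-u_i$ if it
lies at $D$, because the next slot is a short sweep. So these requests contribute $\mu_iu_i$
plus a constant. This gives the formula. For the last statement, note that an uncovered edge
costs $J_e\ge1$, while covering it costs at most $1$.
\qed
\end{proof}

Let $n'$ be the number of requests of types 1 and 2. Choose
\[
T=5Dkn'(2Q)^{k-1},\qquad f=(\Phi_0+\kappa+1)T^k,\qquad W=\max\{f,1\}.
\]
For fixed $k$, the number of requests and all numbers in the instance are polynomially
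bounded. The next lemma therefore proves Theorem~\ref{thm:zero}.

\begin{lemma}
There is a schedule with $\sum_jF_j^k<f$ if and only if there is a vertex cover of size at
most $\kappa$.
\end{lemma}
\begin{proof}
Suppose that there is such a cover, and take $u$ with $\Phi(u)\le\Phi_0+\kappa$. On the
$u$-walk, the type 3 requests have flow time $0$. Any other request has flow time at most $T$
times its delay, plus $4D$. Delays are less than $Q$, so the cost is at most
\[
\Phi(u)T^k+n'\cdot4Dk(2QT)^{k-1}<(\Phi(u)+1)T^k\le f .
\]

Conversely, take a schedule of cost less than $f$. We may assume that its completion times
are integers. If the server were off the prescribed walk at some closed integer time, then
$W$ requests would have flow time at least $1$, and the cost would be at least $f$. So the
server is on the prescribed walk at all closed integer times.

Put $u_i=1$ if the server reaches $D$ in the open interval of $i$, and $u_i=0$ otherwise. In
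each slot, every position of a type 1 or type 2 request that the server visits at an integer
time is also visited by the $u$-walk in that slot. So each of these requests has flow time at
least $T$ times its delay. Thus $\Phi(u)T^k<f$, which means $\Phi(u)\le\Phi_0+\kappa$. By
Lemma~\ref{lem:phi}, there is a cover of size at most $\kappa$.
\qed
\end{proof}

\end{document}
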